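\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{ques}{Question}
\newtheorem{defi}{Definition}

\title{A short count of the lines in\\ geometric dominant graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
A connected graph is geometric dominant when the lines of its metric form an antichain.
Chen, Huzhang, Miao, and Yang proved that, apart from trivial examples, such a graph on $n$ vertices
has $\Omega(n^{4/3})$ lines, and that $O(n^{4/3}\ln^{2/3} n)$ lines are possible.
We give a short, self-contained proof of both bounds.
The lower bound holds for every connected graph in which any two vertices at distance 2 have two common neighbors.
The upper bound comes from an explicit graph and has no logarithmic factor, so the least number of lines is $\Theta(n^{4/3})$.
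\end{abstract}

By a theorem of De Bruijn and Erd\H{o}s~\cite{DBE}, $n$ points in the plane that are not all collinear span at least $n$ lines.
Chen and Chv\'atal~\cite{CC} asked whether this remains true in every finite metric space, where three points count as collinear
if one of their triangle inequalities is tight. With this definition one line may properly contain another.
Chen, Huzhang, Miao, and Yang~\cite{CHMY} named the graphs where this never happens {\em geometric dominant}.
Their main theorem says that every such graph on $n$ vertices, other than a path, a complete graph, or $C_4$,
has $\Omega(n^{4/3})$ lines. They also gave a random construction with $O(n^{4/3}\ln^{2/3} n)$ lines.

The exponent $4/3$ goes back to Chiniforooshan and Chv\'atal~\cite{ChCh}, who established it for metric spaces with positive distances 1 and 2.
Aboulker, Chen, Huzhang, Kapadia, and Supko~\cite{ACHKS} obtained the same order for graphs of bounded diameter.
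As the survey~\cite{Chvatal} points out, this would imply the theorem of~\cite{CHMY} if the diameter of the graphs in question were bounded.
Matamala, Pe\~na, and Zamora~\cite{MPZ} proved a linear bound for the wider class of locally connected graphs.
The only proof of the theorem known to us is the original one. It takes fourteen lemmas, which describe
how the pairs generating a given line can be arranged, and ends with a case analysis on twins and an application of Tur\'an's theorem.

Our proof bounds the non-edges and the edges separately, with one idea for each.
First, if a shortest path between two non-adjacent vertices can be prolonged past one of them, then that vertex
can be read off from their line, as a cut vertex. For pairs at distance 2, Matamala and Zamora~\cite{MZ} already observed that it is a cut vertex.
We add that in our graphs a cut vertex of a line belongs to every pair generating the line, and this replaces the structural analysis in~\cite{CHMY}.
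Second, a weighted greedy search for a clique bounds the degrees. This replaces the analysis of twins,
and we never have to describe the edges that generate a given line.

Section~\ref{sect.general} sets up the notation and isolates the one consequence of geometric dominance that we need.
Section~\ref{sect.ub} constructs geometric dominant graphs with $O(n^{4/3})$ lines.
Section~\ref{sect.lb}, which is independent of Section~\ref{sect.ub}, proves the lower bound.
No result from the literature is used in the proofs.

\section{Definitions and first observations}\label{sect.general}

All graphs $G = (V, E)$ are finite, simple, and connected, with at least two vertices.
We write $\rho$ for the distance, $\sim$ for adjacency, and $N(a)$ for the set of neighbors of $a$.
A {\em non-edge} is a set of two distinct non-adjacent vertices, each of which is a {\em non-neighbor} of the other.

The symbol $[abc]$ means that $a$, $b$, $c$ are distinct and $\rho(a,b) + \rho(b,c) = \rho(a,c)$.
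Three vertices are {\em collinear} if this holds for some ordering of them.
For $a \neq b$, the {\em line} $\ov{ab}$ {\em generated} by the pair $e = \{a, b\}$, also written $\ov{e}$,
consists of $a$, $b$, and all vertices collinear with them.
Equivalently, it is the union of the vertex sets of all shortest paths that contain both $a$ and $b$.

\begin{defi} (\cite{CHMY}) A graph is {\em geometric dominant} if $L \subseteq L'$ implies $L = L'$ for all lines $L$, $L'$.
Paths, complete graphs, and $C_4$ are {\em trivial}.
We let $g(n)$ be the minimum number of lines over all non-trivial geometric dominant graphs of order $n$.
\end{defi}

\begin{fact}\label{fact.general} If no three vertices of a set $K$ are collinear, for instance if $K$ is a clique,
then the graph has at least $\binom{|K|}{2}$ lines.
\end{fact}

\begin{proof} For distinct $a, b \in K$ we have $\ov{ab} \cap K = \{a, b\}$.
\end{proof}

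\begin{defi} A graph is {\em flexible} if any two vertices at distance 2 have at least two common neighbors.
\end{defi}

The next lemma is a weak form of \cite[Lemma 3]{CHMY}, and its proof condenses the arguments for Lemmas 2 and 3 there.

\begin{lem}\label{lem.flexible} Every non-trivial geometric dominant graph is flexible.
\end{lem}

\begin{proof} Suppose that $G$ is geometric dominant, $\rho(a,c) = 2$, and $b$ is the only common neighbor of $a$ and $c$.
Every shortest path containing $a$ and $c$ contains $b$. So $\ov{ac}$ lies inside both $\ov{ab}$ and $\ov{bc}$, and the three lines are equal.
If $b$ had a third neighbor $z$, we could assume $z \not\sim a$, and then $z \in \ov{ab} = \ov{ac}$.
This is impossible, as $\rho(a,z) = \rho(a,c) = 2$ and $\rho(c,z) \in \{1, 2\}$.
Thus every path leaving $b$ goes through $a$ or $c$, and $V = \ov{ab} \cup \ov{bc} = \ov{ac}$.

Hence every line equals $V$, and all triples are collinear. So $G$ has no triangle.
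Nor has any vertex three neighbors, since they would be pairwise at distance 2. Therefore $G$ is a path or a cycle.
A cycle of length at least 5 splits into three arcs, each shorter than half the cycle, and their ends are not collinear. So $G$ is trivial.
\end{proof}

\section{The number of lines --- upper bound}\label{sect.ub}

A balanced complete multipartite graph with about $n^{2/3}$ parts has $O(n^{4/3})$ lines~\cite{ChCh}.
As in~\cite{CHMY}, we destroy the inclusions between its lines by attaching extra vertices.
There they are attached at random and then blown up along with the rest of the graph, which costs the logarithmic factor.
We attach them by a fixed rule and do not blow them up.

Let $S = \mathbf{F}_3^d$ with $d \geq 4$, and call its 3-dimensional affine subspaces {\em flats}.
Each flat has 27 points, and the number of flats is
\[ q = \frac{3^d(3^d-1)(3^d-3)(3^d-9)}{27 \cdot 26 \cdot 24 \cdot 18} \in \Theta(|S|^4). \]
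We use three elementary properties.
\begin{itemize}
\item[(F1)] Distinct flats $A$, $B$ share at most 9 points, so $|A \triangle B| \geq 36$.
\item[(F2)] Any set of at most three points lies in an affine plane, and hence in at least $(3^{d-2}-1)/2 \geq 4$ flats.
\item[(F3)] For distinct points $u$, $v$, some flat contains $u$ but not $v$.
\end{itemize}

\begin{lem}\label{lem.construction} Take a complete multipartite graph on a set $R$, with one part $V_A$ of size at least 3 for each flat $A$.
Add $S$ as a stable set, and join each $u \in S$ to all vertices of the parts $V_A$ with $u \in A$.
The resulting graph is non-trivial and geometric dominant.
\end{lem}

\begin{proof} The graph has a triangle and a non-edge, so it is non-trivial. By (F2) its diameter is 2.
Hence $\ov{ab} = N(a) \triangle N(b)$ if $a \sim b$, and $\ov{ab} = \{a, b\} \cup (N(a) \cap N(b))$ otherwise.
This gives five types of lines $L$.
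\[
\begin{array}{c|l|l|l}
\text{type} & \text{generating pair} & L \cap S & L \cap R \\ \hline
1 & u \in S \setminus A,\ x \in V_A & \{u\} & N(u) \cup \{x\} \\
2 & u, v \in S & \{u, v\} & N(u) \cap N(v) \\
3 & x, y \in V_A & A & (R \setminus V_A) \cup \{x, y\} \\
4 & u \in A,\ x \in V_A & A & (R \setminus N(u)) \cup V_A \\
5 & x \in V_A,\ y \in V_B,\ A \neq B & A \triangle B & V_A \cup V_B
\end{array}
\]
The table shows that there is no proper inclusion within a type; for type 4 this uses (F3).
Suppose that $L \subseteq L'$ are lines of different types.
By (F1), comparing $|L \cap S|$ with $|L' \cap S|$ leaves two cases.

{\em Case 1:} $L$ has type 1 or 2, and $L'$ has a larger type.
Then $L$ contains $V_C$ for every flat $C \supseteq L \cap S$. We choose such a $C$ with $V_C \not\subseteq L'$, describing $L'$ by the letters in the table.
If $L'$ has type 2, use (F3). For type 3, take $C = A$.
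For type 4, take $C \neq A$ with $u \in C$, and for type 5, take $C \neq A, B$; both exist by (F2).

{\em Case 2:} $L$ has type 3 or 4, and $L'$ has type 3, 4, or 5.
The line $L$ contains at least three whole parts (for type 4, those of $A$ and its translates), so $L'$ is not of type 5.
Thus the two lines have types 3 and 4, in some order, with the same flat $A$.
But only the line of type 4 contains $V_A$, and only the line of type 3 contains $V_C$ when $u \in C \neq A$.
\end{proof}

\begin{thm}\label{thm.ub} $g(n) \in O(n^{4/3})$.
\end{thm}

\begin{proof} For large $n$, take the largest $d$ with $3^d \leq n^{1/6}$, so that $q \in \Theta(n^{2/3})$.
Apply Lemma~\ref{lem.construction} with $|R| = n - |S|$ and parts of nearly equal size $\Theta(n^{1/3})$.
There are at most $n|S| \leq n^{7/6}$ lines of types 1, 2, and 4, there are $O(q n^{2/3})$ of type 3, and there are $\binom{q}{2}$ of type 5.
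\end{proof}

\section{The number of lines --- lower bound}\label{sect.lb}

Throughout this section, $G$ is a flexible graph with $n$ vertices and $m$ lines, and $s$ is the largest integer with $\binom{s}{2} \leq m$.
Thus $s \leq \sqrt{2m} + 1$, and by Fact~\ref{fact.general} every clique has at most $s$ vertices.

\begin{lem}\label{lem.cut} If $a \not\sim b$ and $[abx]$ holds for some $x$, then every pair that generates $\ov{ab}$ contains $b$.
\end{lem}

\begin{proof} Let $H$ be the subgraph induced by $\ov{ab} \setminus \{b\}$. We first show that $H$ is disconnected.
The set $X = \{x : [abx]\}$ is non-empty and misses $a$. Let $x \in X$, and let $y$ be a vertex of $H$ outside $X$.
If $y = a$ or $[ayb]$, then $\rho(a,y) < \rho(a,b) < \rho(a,x)$. If $[yab]$, then
\[ 2\rho(x,y) \geq \big(\rho(a,x) - \rho(a,y)\big) + \big(\rho(b,y) - \rho(b,x)\big) = 2\rho(a,b) \geq 4. \]
Either way $x \not\sim y$, so no edge of $H$ leaves $X$.

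Now suppose that $\ov{ab} = \ov{cd}$ with $b \notin \{c, d\}$.
Any vertex $z$ of $H$ lies, together with $c$ and $d$, on a shortest path whose ends are among $c$, $d$, $z$.
If $b$ is on this path, it is an inner vertex, and by flexibility we can replace it by another common neighbor of the two vertices next to it.
We get a shortest path that contains $c$, $d$, $z$ and avoids $b$, and so lies in $H$.
Thus every vertex of $H$ is connected to $c$ in $H$, a contradiction.
\end{proof}

The next lemma does the work of Lemmas 4--13 in~\cite{CHMY}. Its first case ends as in their Lemma 7.

\begin{lem}\label{lem.non_edges} No line is generated by more than $s$ non-edges.
\end{lem}

\begin{proof} Let $\{a_1, b_1\}, \dots, \{a_t, b_t\}$ be the non-edges generating a line $L$. It suffices to find $\binom{t}{2}$ lines.

{\em Case 1:} One of these pairs can be written as $\{a, b\}$ with $[abx]$ for some $x$.
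By Lemma~\ref{lem.cut} we may assume $b_1 = \dots = b_t = b$. For $i \neq j$, the vertices $b$, $a_i$, $a_j$ are collinear.
The same lemma rules out $[b a_i a_j]$, since $a_i \notin \{a_j, b\}$, and likewise $[b a_j a_i]$.
So $\rho(a_i, a_j) = \rho(a_i, b) + \rho(b, a_j)$. For distinct $i$, $j$, $k$ this gives
\[ \rho(a_i, a_j) + \rho(a_j, a_k) = \rho(a_i, a_k) + 2\rho(a_j, b) > \rho(a_i, a_k), \]
and Fact~\ref{fact.general} applies to $\{a_1, \dots, a_t\}$.

{\em Case 2:} $[a_i z b_i]$ holds for every $i$ and every $z \in L \setminus \{a_i, b_i\}$.
The pairs are then disjoint, because $a_i = a_j$, say, would give both $[a_i b_j b_i]$ and $[a_i b_i b_j]$.
If $\rho(a_i, b_i) = 2$ for some $i$, then $a_i$ is adjacent to both ends of every other pair.
So all the pairs are at distance 2, and $\{a_1, \dots, a_t\}$ is a clique.

Otherwise all the pairs are at distance at least 3, and for each $i < j$ we can pick $c_{ij} \in \{a_j, b_j\}$ not adjacent to $a_i$.
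By $[a_i c_{ij} b_i]$ and $[a_j a_i b_j]$, Lemma~\ref{lem.cut} applies at both ends of the non-edge $\{a_i, c_{ij}\}$,
so no other pair generates its line. These $\binom{t}{2}$ non-edges therefore give distinct lines.
\end{proof}

For the degrees we use a weighted relative of the familiar greedy proof of Tur\'an's bound.

\begin{lem}\label{lem.degree} Every vertex has degree at most $4\sqrt{ms} + 2s$.
\end{lem}

\begin{proof} Let $Z$ be the neighborhood of a vertex. In this proof we consider only the non-edges inside $Z$.
Distinct vertices of $Z$ are at distance 1 or 2, so for a non-edge $e$ the set $\ov{e} \cap Z$ consists of the two ends of $e$ and their common neighbors in $Z$.
Hence, for non-edges $e$ and $f$,
\begin{equation}\label{eq.sym}
f \subseteq \ov{e} \iff \big(e = f \text{, or } e \cup f \text{ induces a 4-cycle}\big) \iff e \subseteq \ov{f}.
\end{equation}

Let $\mu(e)$ be the number of non-edges that generate $\ov{e}$, and give $e$ the weight $1/\mu(e)$. The total weight is at most $m$.
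Put $k = \sqrt{m/s}$, and let $Y$ be the set of vertices of $Z$ whose incident non-edges have total weight at most $k$.
Then $|Z \setminus Y| \leq 2m/k$.

Keeping $\mu$ fixed, we repeat the following step as long as some vertex of $Y$ has at least two non-neighbors in $Y$.
Choose $a \in Y$ with the largest number $d$ of non-neighbors in $Y$.
The corresponding $d$ non-edges weigh at most $k$ in total, so one of them, $e = \{a, b\}$, satisfies $d \leq k\mu(e)$.
Replace $Y$ by $Y \cap \ov{e}$. This removes the non-neighbors of $a$ or $b$ other than $a$ and $b$ themselves,
hence at least one vertex and at most $2d \leq 2k\mu(e)$.
When we stop, the non-edges in $Y$ are disjoint, so at least half of $Y$ forms a clique and $|Y| \leq 2s$.

Let $e_1, \dots, e_r$ be the chosen non-edges, in order. After step $i$ the set $Y$ stays inside $\ov{e_i}$.
So $e_j \subseteq \ov{e_i}$ for $i \leq j$, and the lines $\ov{e_i}$ are distinct, because each step removes a vertex.
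If non-edges $e$ and $f$ generate $\ov{e_i}$ and $\ov{e_j}$ respectively, with $i \leq j$, then $e_j \subseteq \ov{e}$, and (\ref{eq.sym}) gives $e \subseteq \ov{e_j} = \ov{f}$.
By (\ref{eq.sym}) again, any two of the $\sum_i \mu(e_i)$ non-edges generating these lines induce a 4-cycle.
Taking one end from each yields a clique, so $\sum_i \mu(e_i) \leq s$. Altogether,
\[ |Z| \leq 2m/k + 2ks + 2s = 4\sqrt{ms} + 2s. \qedhere \]
\end{proof}

\begin{thm}\label{thm.main} Every flexible graph on $n$ vertices has $\Omega(n^{4/3})$ lines. In particular, $g(n) \in \Omega(n^{4/3})$.
\end{thm}

\begin{proof} Every pair of vertices is a non-edge or an edge, so Lemmas~\ref{lem.non_edges} and~\ref{lem.degree} give
\[ \binom{n}{2} \leq ms + \frac{n}{2}\big(4\sqrt{ms} + 2s\big). \]
It follows that $n \leq 5\sqrt{ms} + 2s + 1$, which is $O(m^{3/4})$ since $s \leq \sqrt{2m} + 1$.
The statement about $g(n)$ follows by Lemma~\ref{lem.flexible}.
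\end{proof}

\section{Discussions}

Theorems~\ref{thm.ub} and~\ref{thm.main} show that $g(n) \in \Theta(n^{4/3})$, closing the gap left in~\cite{CHMY}.
The last proof gives $g(n) \geq n^{4/3}/11$ for large $n$. We have not tried to optimize the constant in either bound.

\begin{ques} Does $g(n)/n^{4/3}$ converge, and if so, to what limit?
\end{ques}

The proof of Lemma~\ref{lem.degree} uses only that the positive distances in $Z$ are 1 and 2.
It therefore also gives, up to the constant, the lower bound of~\cite{ChCh} for such metric spaces.

A conjecture recorded in~\cite{Chvatal} asserts that every graph in which $V$ is not a line has $\Omega(n^{4/3})$ lines.
Theorem~\ref{thm.main} confirms it for flexible graphs of any diameter.
Flexibility was used just once, to reroute a path in Lemma~\ref{lem.cut}.
Since Lemma~\ref{lem.degree} holds in all graphs, a positive answer to the following question would prove the conjecture.

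\begin{ques} In a graph with $m$ lines, none of which is $V$, is the number of non-edges always $O(m^{3/2})$?
\end{ques}

\end{document}
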